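\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Sharp uniqueness for the periodic 3D GP hierarchy]{On the sharp range of uniqueness for the periodic 3D Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the exponents $\alpha$ for which the Gross-Pitaevskii hierarchy on $\T^3$ has unique solutions in Hilbert-Schmidt classes of regularity $H^\alpha$. Gressman, Sohinger and Staffilani proved uniqueness for $\alpha>1$ under the a priori spacetime bound of Klainerman and Machedon, and showed that their key estimate is false at the energy regularity $\alpha=1$. We prove that, under this bound, uniqueness holds if and only if $\alpha\geq 1$. Without the bound, it holds if and only if $\alpha>1$. No positivity is assumed.

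At the endpoint, we estimate a whole Duhamel forest at once, by means of a trilinear estimate in the critical Besov space $B^{1/2}_{2,\infty}$. The two sharpness statements come from smooth nonzero solutions with zero initial data. One of these constructions also applies on $\R^3$, where it shows that the spacetime bound in the theorem of Klainerman and Machedon cannot be replaced by a Hilbert-Schmidt $H^1$ bound.
\end{abstract}

\keywords{Gross-Pitaevskii hierarchy, Klainerman-Machedon bound, unconditional uniqueness, non-uniqueness, Strichartz estimates}
\subjclass[2020]{35Q55, 35A02}
\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Let $\Lambda=\T^3=(\R/2\pi\Z)^3$, with normalized measure. A \emph{density matrix of order $k$} is a kernel $\gamma^{(k)}(\vec x_k;\vec x_k')$ on $\Lambda^k\times\Lambda^k$ which is invariant under permutations of the $k$ \emph{particles} $(x_j,x_j')$ and is equal to its adjoint
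\[
(\gamma^{(k)})^*(\vec x_k;\vec x_k'):=\overline{\gamma^{(k)}(\vec x_k';\vec x_k)}.
\]
The \emph{Gross-Pitaevskii hierarchy} is the following system for a sequence $\Gamma(t)=(\gamma^{(k)}(t))_{k\geq1}$ of density matrices:
\begin{equation}\label{GP}
\mathcal L_k\gamma^{(k)}=\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},\qquad
\mathcal L_k:=i\partial_t+\Delta_{\vec x_k}-\Delta_{\vec x_k'}.
\end{equation}
Here $B_{j,k+1}=B^+_{j,k+1}-B^-_{j,k+1}$, and
\[
B^+_{j,k+1}\gamma(\vec x_k;\vec x_k')=\gamma(\vec x_k,x_j;\vec x_k',x_j),\qquad
B^-_{j,k+1}\gamma(\vec x_k;\vec x_k')=\gamma(\vec x_k,x_j';\vec x_k',x_j').
\]
For rough kernels these restrictions are understood as in Definition \ref{solution}. A real coupling constant $b_0\neq0$ is removed by the substitution $\gamma^{(k)}\mapsto b_0^k\gamma^{(k)}$, so the focusing case is included.

\subsection{Statement of main results}
Regularity is measured in the Hilbert-Schmidt norms
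\[
\|\gamma^{(k)}\|_{H^\alpha_k}:=\Big\|\prod_{j=1}^k(1-\Delta_{x_j})^{\alpha/2}(1-\Delta_{x_j'})^{\alpha/2}\gamma^{(k)}\Big\|_{L^2(\Lambda^k\times\Lambda^k)}.
\]
We say that $\Gamma\in\mathcal A^\alpha$ if for every $T>0$ there is an $R$ such that
\begin{equation}\label{classA}
\int_{-T}^T\|B_{j,k+1}\gamma^{(k+1)}(t)\|_{H^\alpha_k}\,dt\leq R^{k+1}\qquad\text{for all }1\leq j\leq k.
\end{equation}
This is the class $\mathcal A$ of Gressman, Sohinger and Staffilani \cite{GSS}. They state the bound on short intervals around each time, which is equivalent by compactness. We say that $\Gamma\in\mathcal E^\alpha$ if for every $T>0$ there is an $R$ such that
\begin{equation}\label{classE}
\sup_{|t|\leq T}\|\gamma^{(k)}(t)\|_{H^\alpha_k}\leq R^k\qquad\text{for all }k\geq1.
\end{equation}
Uniqueness in $\mathcal E^\alpha$ is called \emph{unconditional}. Both classes are vector spaces which shrink as $\alpha$ grows, so uniqueness is a question about solutions with $\Gamma(0)=0$.

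The main theorem of \cite{GSS} gives uniqueness in $\mathcal A^\alpha$ for $\alpha>1$, and leaves $\alpha=1$ open. Our first result finds the exact range.

\begin{theorem}\label{thmA}
Solutions of \eqref{GP} are unique in $\mathcal A^\alpha$ if and only if $\alpha\geq1$. More precisely:
\begin{enumerate}
\item[(a)] A solution in $\mathcal A^1$ with $\Gamma(0)=0$ is identically zero. This remains true if $\Lambda$ is any rectangular three-dimensional torus, rational or irrational.
\item[(b)] There is a nonzero solution, with every $\gamma^{(k)}$ smooth in all variables, which vanishes for $t\leq0$ and has the following property. For every $\alpha<1$ there are $C_\alpha,c_\alpha>0$ such that, for all $t$ and $1\leq j\leq k$,
\begin{equation}\label{tiny}
\|\gamma^{(k)}(t)\|_{H^\alpha_k}+\|B^\pm_{j,k+1}\gamma^{(k+1)}(t)\|_{H^\alpha_k}\leq C_\alpha\, e^{t}e^{-c_\alpha k^3}.
\end{equation}
\end{enumerate}
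\end{theorem}

Our second result determines when the spacetime bound \eqref{classA} can be dispensed with.

\begin{theorem}\label{thmE}
Solutions of \eqref{GP} are unique in $\mathcal E^\alpha$ if and only if $\alpha>1$. More precisely:
\begin{enumerate}
\item[(a)] If $\alpha>1$, a solution in $\mathcal E^\alpha$ with $\Gamma(0)=0$ is identically zero.
\item[(b)] Given any positive numbers $\eta_k$, there is a nonzero solution with
\[
\gamma^{(k)}\in C_c^\infty\big((0,1)\times\Lambda^k\times\Lambda^k\big),\qquad \sup_t\|\gamma^{(k)}(t)\|_{H^1_k}\leq\eta_k\qquad\text{for all }k.
\]
This remains true if $\Lambda$ is $\R^3$ or any rectangular three-dimensional torus.
\end{enumerate}
\end{theorem}

\begin{remark}
By Duhamel's formula, a solution in $\mathcal A^\alpha$ with zero data belongs to $\mathcal E^\alpha$. Hence each of Theorem \ref{thmA}(a) and Theorem \ref{thmE}(a) contains the main theorem of \cite{GSS}. It is also shown in \cite{GSS} that $\mathcal A^1$ contains the factorized solution $(|\phi(t)\rangle\langle\phi(t)|^{\otimes k})_k$, where $\phi$ solves the defocusing cubic NLS with data in $H^1(\T^3)$. By Theorem \ref{thmA}(a), it is the only solution in $\mathcal A^1$ with its initial data.
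\end{remark}

\begin{remark}
Both counterexamples are \emph{bosonic}, that is, invariant under separate permutations of $\vec x_k$ and of $\vec x_k'$. They are not nonnegative as operators, and cannot be, since the trace is conserved. They concern the classes $\mathcal A^\alpha$ and $\mathcal E^\alpha$, and do not imply non-uniqueness for the NLS or for limits of many-body states.
\end{remark}

\subsection{Motivation for the problem and previously known results}
Uniqueness for \eqref{GP} is one of the two steps in the derivation of the cubic NLS from many-body quantum dynamics. Erd\H os, Schlein and Yau \cite{ESY} proved it on $\R^3$ under trace norm bounds. Later work falls into two groups.

\subsubsection{Hilbert-Schmidt classes}
Klainerman and Machedon \cite{KM} proved uniqueness on $\R^3$ at $\alpha=1$ under a bound of the form \eqref{classA}. Their method was carried to $\T^2$ in \cite{KSS}, to $\T^3$ in \cite{GSS}, and to rectangular tori by Herr and Sohinger \cite{HS1}. On three-dimensional tori it requires $\alpha>1$, because its basic spacetime estimate fails at $\alpha=1$ \cite{GSS,HS1}. Without \eqref{classA}, uniqueness holds for $\alpha>3/2$ by Sobolev embedding; see \cite{Chen} for the Euclidean case. To our knowledge, these were the best available ranges. Whether \eqref{classA} is necessary for uniqueness was asked, on $\R^d$, by T.~Chen and Pavlovi\'c \cite{CP} and by Z.~Chen, He and Liu \cite[Section 2]{CHL}. Theorem \ref{thmE} answers this on $\T^3$, and on $\R^3$ for $\alpha=1$.

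\subsubsection{Mixtures of factorized states}
If the $\gamma^{(k)}$ are nonnegative and consistent under partial traces, or are limits of many-body marginals, the quantum de Finetti theorem writes them as averages of factorized states. T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} used this to prove unconditional uniqueness in trace norm on $\R^3$. Sohinger \cite{So} did so on $\T^3$ at $\alpha=1$, which completed the derivation of the NLS there. Lower regularities were reached in \cite{HS2}. Ammari, Liard and Rouffort \cite{ALR} reduced uniqueness for such solutions to uniqueness for the NLS, and also gave an example of non-uniqueness for a critical hierarchy. For the cubic NLS on $\T^3$, unconditional uniqueness was proved in $H^s$, $s>7/10$, by Kishimoto \cite{Ki}, and recently in the critical space $H^{1/2}$ by Luo and Zheng \cite{LZ}. A general element of $\mathcal A^\alpha$ or $\mathcal E^\alpha$ has no de Finetti representation, so these results do not apply to it. Theorem \ref{thmA} shows that the threshold in $\mathcal A^\alpha$ is different from the one for the NLS.

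\subsection{Main ideas of the proof}
Let $\mu(n)=\ang n^{-2\alpha}$, and let $T_\tau$ be the cubic convolution restricted to the level $\tau$ of the resonance function. The spacetime estimate of \cite{GSS} comes from the pointwise inequality $T_\tau(\mu,\mu,\mu)\lesssim\mu$, which fails by a logarithm when $\alpha=1$. We observe that less is needed. If Plancherel's theorem is applied in all the time variables of a Duhamel term at once, it is enough that every $q$-fold composition of operators $T_\tau$, applied to $\mu$, is bounded by $C^q$. Now $\ang n^{-2}$ is the Fourier transform of an element of $B^{1/2}_{2,\infty}$, which is scaling critical for the cubic NLS. We show that $T_\tau$ is bounded on this space, using the Strichartz estimates of Killip and Vi\c san \cite{KV} and the orthogonality argument of Herr, Tataru and Tzvetkov \cite{HTT}. The regrouping of the expansion is the boardgame argument of \cite{KM}, written in terms of trees; compare \cite{CHPS,CH}.

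For Theorem \ref{thmE}(a), the last collision in the expansion is estimated without dispersion. This leaves one rough leaf, which is propagated in a weaker norm, as in \cite{CHPS} and \cite{Ki}. The only divergent interactions cancel between $B^+$ and $B^-$.

Both counterexamples are built by solving \eqref{GP} upwards in $k$, in the spirit of Tychonoff's example for the heat equation \cite{Ty}. For Theorem \ref{thmE}(b), we use that the set on which $B_{j,k+1}$ evaluates a kernel has zero capacity for the $H^1_{k+1}$ norm.

Theorem \ref{thmA}(b) is more rigid, since the kernels must stay close to free solutions. A frequency of size at most $N$ splits resonantly into three frequencies of size $N$ in about $N^4$ ways. Averaging over the splittings gains $N^{-2}$ in $L^2$, while the two new variables cost $N^{2\alpha}$. This is the count behind the probabilistic scaling of Deng, Nahmod and Yue \cite{DNY}. We construct an exact solution for each infinite sequence of splittings and then average. The splittings are chosen generically to exclude all other resonances, an idea used by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}.

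\subsection{Organization of the paper}
Section \ref{secNot} fixes notation and states the two estimates that we quote. In Section \ref{secST} we prove the spacetime bound for forests, and in Section \ref{secU} we deduce Theorems \ref{thmA}(a) and \ref{thmE}(a). Theorem \ref{thmE}(b) is proved in Section \ref{secE} and Theorem \ref{thmA}(b) in Section \ref{secA}. The last two sections are independent of each other and of Sections \ref{secST} and \ref{secU}.

\section{Some notation and tools from harmonic analysis}\label{secNot}
We write $A\lesssim B$ for $A\leq CB$, and $\ang n=(1+|n|^2)^{1/2}$. Constants may depend on $\Lambda$ and $\alpha$. The frequency lattice of $\Lambda$ is denoted by $\mathbb L$, so that $\mathbb L=\Z^3$ for $\T^3$. For frequencies $a,b,c$ we put
\[
\Omega(a,b,c):=|a|^2-|b|^2+|c|^2-|a-b+c|^2.
\]

\subsection{The Fourier transform and the notion of solution}
We call the $2k$ variables of $\gamma^{(k)}$ the \emph{slots of level $k$}. A slot $v$ has sign $\sigma_v=1$ if it is unprimed and $\sigma_v=-1$ if it is primed. With $\xi=(n_v)_v\in\mathbb L^{2k}$, we write
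\[
\gamma^{(k)}=\sum_\xi\widehat\gamma^{(k)}(\xi)\,e^{i\sum_v\sigma_vn_v\cdot x_v},\qquad
\|\gamma^{(k)}\|_{H^\alpha_k}^2=\sum_\xi|\widehat\gamma^{(k)}(\xi)|^2\prod_v\ang{n_v}^{2\alpha},
\]
and we use the same notation for this weighted norm on functions of $\xi$.

Suppose that $a-b+c=n_v$. We obtain an index $\xi^{v;a,b,c}$ of level $k+1$ by replacing $n_v$ with $a$ and appending a particle, which carries $c$ in its slot of sign $\sigma_v$ and $b$ in its other slot. For smooth kernels,
\begin{equation}\label{Bhat}
(B_{j,k+1}\gamma^{(k+1)})\,\widehat{\ }\,(\xi)=\sum_{v\in\{x_j,x_j'\}}\sigma_v\sum_{a-b+c=n_v}\widehat\gamma^{(k+1)}(\xi^{v;a,b,c}).
\end{equation}

Fix Fourier multipliers $\Pi_N$ on $\Lambda$ whose symbols are finitely supported, bounded by $1$, and converge pointwise to $1$. We let them act in every variable. Our results hold for any such choice.

\begin{definition}\label{solution}
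Let $\Gamma$ be a sequence of density matrices whose Fourier coefficients are continuous in $t$. Suppose that each Fourier coefficient of $B_{j,k+1}\Pi_N\gamma^{(k+1)}$ converges in $\mathcal D'(\R)$ as $N\to\infty$. We take the limits as the coefficients of $B_{j,k+1}\gamma^{(k+1)}$, and call $\Gamma$ a solution if \eqref{GP} holds in $\mathcal D'(\R)$ for each coefficient.
\end{definition}

\subsection{Two known estimates}
The first is \cite[Theorem 1.1]{KV}, which builds on the decoupling theorem of Bourgain and Demeter \cite{BD}. The position of the cube is irrelevant by Galilean invariance.

\begin{theorem}[Killip and Vi\c san]\label{Str}
Let $\Lambda$ be a rectangular three-dimensional torus and let $p>10/3$. If $f:\mathbb L\to\mathbb C$ is supported in a cube of side $K\geq1$, then $u=\sum_nf(n)e^{i(n\cdot x-t|n|^2)}$ satisfies
\[
\|u\|_{L^p([-1,1]\times\Lambda)}\lesssim_p K^{\frac32-\frac5p}\|f\|_{\ell^2}.
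\]
\end{theorem}

The second is contained in \cite[Lemma 2.3(ii)]{Ki}, with $d=3$.

\begin{lemma}[Kishimoto]\label{count}
Let $\eta>0$, $p\in\Z^3$, $\tau\in\Z$ and $K_1,K_2\geq1$. Consider the triples in $\Z^3$ with $a-b+c=p$, $\Omega(a,b,c)=\tau$ and $a\neq b\neq c$. The number of those in which two specified members have lengths at most $K_1$ and $K_2$, respectively, is $\lesssim_\eta(K_1K_2)^{2+\eta}$, uniformly in $p$ and $\tau$.
\end{lemma}

\section{Spacetime bound for forests}\label{secST}
We treat two settings together. Each consists of a coefficient $\kappa(a,b,c)$ and a norm $\|\cdot\|_*$ on functions of $\xi\in\mathbb L^{2k}$.
\begin{enumerate}
\item[(A)] $\Lambda$ is a rectangular torus, $\kappa\equiv1$, and $\|h\|_*=\|h\|_{H^1_k}$.
\item[(B)] $\Lambda=\T^3$ and $\alpha>1$. We take $\kappa=1$ if $a\neq b\neq c$, $\kappa=-1$ if $a=b=c$, and $\kappa=0$ otherwise. Let $\|\cdot\|_{(v)}$ be the $H^\alpha_k$ norm with the weight of the slot $v$ omitted. Then $\|h\|_*$ is the infimum of $\sum_v\|h^v\|_{(v)}$ over all decompositions $h=\sum_vh^v$.
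\end{enumerate}

A \emph{forest} $\F$ has the slots of level $k$ as its roots. Each node $w$ is either a leaf or a \emph{branching node} with three ordered children $w^1,w^2,w^3$, whose signs are $\sigma_w,-\sigma_w,\sigma_w$. If there are $q$ branching nodes, there are $2k+3q$ nodes in all. A forest is determined by marking the branching nodes in a depth-first list of its nodes, so there are at most $2^{2k+3q}$ such forests.

We identify the leaves with the slots of level $k+q$ as follows. From any node, descending through first children leads to a leaf. For $j\leq k$, the $j$-th particle consists of the leaves reached from the roots $x_j$ and $x_j'$. Each branching node $w$ gives a further particle, consisting of the leaves reached from $w^2$ and $w^3$. We list these $q$ particles in some order.

A \emph{decoration} $d$ over $\xi$ assigns a frequency $n_w$ to each node, agrees with $\xi$ at the roots, and satisfies $n_w=n_{w^1}-n_{w^2}+n_{w^3}$ at the branching nodes. Its values at the leaves form an index $\zeta(d)$ of level $k+q$, which determines $d$. With $w$ running over the branching nodes, we set
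\[
\Omega_w=\Omega(n_{w^1},n_{w^2},n_{w^3}),\qquad\vec\Omega(d)=(\sigma_w\Omega_w)_w,\qquad\kappa(d)=\prod_w\kappa(n_{w^1},n_{w^2},n_{w^3}).
\]
For $\psi\in L^2([0,1]^q)$, let $\widehat\psi(\omega)=\int\psi(\vec t\,)e^{-i\omega\cdot\vec t}\,d\vec t$. The bound that we need is:

\begin{proposition}\label{forest}
In both settings there is a constant $C_1$ such that, for every forest with $2k$ roots and $q$ branching nodes, and for all $\xi$, $\psi$ and $h$,
\[
\sum_{d\text{ over }\xi}|\kappa(d)|\,|\widehat\psi(\vec\Omega(d))|\,|h(\zeta(d))|\leq C_1^{k+q}\|\psi\|_{L^2}\|h\|_*.
\]
\end{proposition}

The proof rests on estimates for the following operators. For $\tau\in\Z$ and nonnegative functions $f_j$ on $\mathbb L$, let
\[
T_\tau(f_1,f_2,f_3)(p):=\sum_{\substack{a-b+c=p\\ \tau\leq\Omega(a,b,c)<\tau+1}}|\kappa(a,b,c)|\,f_1(a)f_2(b)f_3(c).
\]

\subsection{A trilinear estimate at the critical regularity}
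With $N\geq1$ dyadic, define
\[
\|f\|_X:=\sup_NN^{1/2}\|f\|_{\ell^2(N\leq\ang n<2N)}.
\]
Note that $\|f\|_{\ell^\infty}\leq\|f\|_X$ and that $\ang n^{-2}\in X$.

\begin{lemma}\label{trilinear}
In setting (A), $\|T_\tau(f_1,f_2,f_3)\|_X\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_X$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
All spacetime norms are taken over $[-1,1]\times\Lambda$. Let $f$ and $u$ be as in Theorem \ref{Str}, and suppose that the support of $f$ has at most $\theta K^3$ points. Interpolating the $L^{7/2}$ estimate with $\|u\|_{L^\infty}\leq(\theta K^3)^{1/2}\|f\|_{\ell^2}$ gives the first of the bounds
\begin{equation}\label{thin}
\|u\|_{L^{18/5}}\lesssim\theta^{1/72}K^{1/9}\|f\|_{\ell^2},\qquad\|u\|_{L^6}\lesssim K^{2/3}\|f\|_{\ell^2}.
\end{equation}

Let $f_0,\dots,f_3\geq0$ be finitely supported, let $u_j$ be the associated free solutions, and put $Q=\sum_pf_0(p)T_\tau(f_1,f_2,f_3)(p)$. The Fourier transform of $\varphi(t)=2(1-|t|)_+$ is nonnegative, and at least $1$ on $[-1,1]$. Therefore
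\begin{equation}\label{Qint}
Q\leq\int\!\!\int\varphi(t)e^{i\tau t}\,\overline{u_0}u_1\overline{u_2}u_3\,dx\,dt\leq2\|u_0u_1u_2u_3\|_{L^1}.
\end{equation}

Suppose that $f_j$ is supported in $N_j\leq\ang n<2N_j$, and let $L_1\geq L_2\geq L_3\geq L_4$ be the $N_j$ in decreasing order. Then $Q=0$ unless $L_1\sim L_2$. We claim that
\begin{equation}\label{quad}
Q\lesssim L_3^{1/3}L_4^{2/3}\Big(\frac{L_3}{L_1}+\frac1{L_3}\Big)^{1/36}\prod_{j=0}^3\|f_j\|_{\ell^2}.
\end{equation}
If $L_3\sim L_1$, this follows from \eqref{thin}, \eqref{Qint} and H\"older's inequality, with the factor of lowest frequency in $L^6$ and the other three in $L^{18/5}$.

If $L_3\ll L_1$, we divide $\mathbb L$ into cells. A cell is the intersection of a cube from a grid of side $L_3$ with a shell $\{rL_3^2\leq|n|^2<(r+1)L_3^2\}$, $r\in\Z$. In the sum $Q$, the two highest frequencies $n,n'$ satisfy
\[
n'=\pm n+O(L_3),\qquad|n'|^2=\pm|n|^2\pm\tau+O(L_3^2),
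\]
where the signs depend only on their positions. So each cell for $n$ interacts with $O(1)$ cells for $n'$, and conversely. On a cube where $|n|\sim L_1$, some coordinate has size $\sim L_1$ throughout. Once the other two are fixed, this coordinate takes $O(1+L_3^2/L_1)$ values in a cell. Thus \eqref{thin} applies to each cell with $K=L_3$ and $\theta\sim L_3^{-1}+L_3/L_1$. We use \eqref{Qint} and the same H\"older inequality for each pair of interacting cells, and sum by the Cauchy-Schwarz inequality. This proves \eqref{quad}.

Finally, let $\|f_j\|_X=1$ for $j=1,2,3$, and let $f_0$ be supported in $N\leq\ang n<2N$ with $\|f_0\|_{\ell^2}=1$. We decompose $f_1,f_2,f_3$ dyadically. The product of the $\ell^2$ norms of the pieces is at most $N^{1/2}(L_1L_2L_3L_4)^{-1/2}$. Hence
\[
Q\lesssim N^{1/2}\sum_{L_1\geq N}\frac1{L_1}\sum_{L_4\leq L_3\leq L_1}\Big(\frac{L_4}{L_3}\Big)^{1/6}\Big(\frac{L_3}{L_1}+\frac1{L_3}\Big)^{1/36}\lesssim N^{-1/2},
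\]
and the lemma follows by duality.
\end{proof}

\subsection{A trilinear estimate with one rough factor}

\begin{lemma}\label{rough}
In setting (B), let $\mu(n)=\ang n^{-2\alpha}$. Then, uniformly in $\tau$,
\[
T_\tau(1,\mu,\mu)+T_\tau(\mu,1,\mu)+T_\tau(\mu,\mu,1)\lesssim1,\qquad T_\tau(\mu,\mu,\mu)\lesssim\mu.
\]
\end{lemma}

\begin{proof}
The term $a=b=c$ contributes at most $1$ to each of the first three sums. By Lemma \ref{count}, the other terms contribute $\lesssim\sum(K_1K_2)^{2+\eta-2\alpha}$, summed over dyadic $K_1,K_2$. This is finite if $\eta<2\alpha-2$. For the last bound, one of $a,b,c$ has length at least $|p|/3$. The corresponding factor is $\lesssim\mu(p)$, and we apply the first bound to what remains.
\end{proof}

\subsection{The proof of Proposition \ref{forest}}
Attach a weight $\mu_v$ to each leaf $v$. In setting (A), all the weights equal $\ang n^{-2}$. In setting (B), one of them equals $1$ and the others equal $\ang n^{-2\alpha}$. By the triangle inequality, we may replace $\|h\|_*$ with
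\[
\|h\|:=\Big(\sum_\zeta|h(\zeta)|^2\prod_v\mu_v(n_v)^{-1}\Big)^{1/2}.
\]
For $\vec\tau=(\tau_w)_w\in\Z^q$, let
\[
Z(\vec\tau)=\sum_{d:\ \lfloor\Omega_w\rfloor=\tau_w\ \forall w}|\kappa(d)|\prod_{\text{leaves }v}\mu_v(n_v),\qquad
\Psi(\vec\tau)=\sup_{\theta\in[-1,1]^q}\big|\widehat\psi\big((\sigma_w\tau_w)_w+\theta\big)\big|.
\]
Since $d\mapsto\zeta(d)$ is injective, the Cauchy-Schwarz inequality bounds the sum in the proposition by
\[
\|h\|\,\|\Psi\|_{\ell^2}\,\sup_{\vec\tau}Z(\vec\tau)^{1/2}.
\]
Expanding $e^{-i\theta\cdot\vec t}$ in a power series and using Bessel's inequality, we get
\[
\|\Psi\|_{\ell^2}\leq\sum_{\beta\in\mathbb N_0^q}\frac{(2\pi)^{q/2}}{\beta!}\|\vec t^{\,\beta}\psi\|_{L^2}\leq e^q(2\pi)^{q/2}\|\psi\|_{L^2}.
\]

It remains to show that $Z(\vec\tau)\leq C^{k+q}$. Put $f_v=\mu_v$ at the leaves and $f_w=T_{\tau_w}(f_{w^1},f_{w^2},f_{w^3})$ at the branching nodes. Then $Z(\vec\tau)$ is the product of the numbers $f_w(n_w)$ over the roots $w$. Let $q_w$ be the number of branching nodes in the tree with root $w$. In setting (A), Lemma \ref{trilinear} and induction give
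\[
\|f_w\|_{\ell^\infty}\leq\|f_w\|_X\leq C^{q_w}\|\ang n^{-2}\|_X^{2q_w+1}.
\]
In setting (B), Lemma \ref{rough} and induction give $f_w\leq C^{q_w}$ if this tree contains the leaf of weight $1$, and $f_w\leq C^{q_w}\mu$ otherwise. The bound on $Z$ follows in both cases. \qed

\section{Proof of the uniqueness results}\label{secU}
Both uniqueness statements follow from a local one.

\begin{proposition}\label{local}
Let $\Gamma$ be a solution which belongs to $\mathcal A^1$ in setting (A), or to $\mathcal E^\alpha$ in setting (B), and let $T>0$. There is a $\rho>0$ with the following property. If $|t_0|\leq T$ and $\Gamma(t_0)=0$, then $\Gamma(t)=0$ for $|t-t_0|\leq\rho$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thmA}(a) and \ref{thmE}(a)]
Starting from $t_0=0$, finitely many applications of Proposition \ref{local} show that $\Gamma=0$ on $[-T,T]$, and $T$ is arbitrary.
\end{proof}

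\begin{proof}[Proof of Proposition \ref{local}]
We translate $t_0$ to $0$ and consider $0<t\leq1$. Negative times are treated in the same way. Set
\[
g_k(t,\xi)=e^{it\sum_v\sigma_v|n_v|^2}\,\widehat\gamma^{(k)}(t,\xi),\qquad h_k=\partial_tg_k.
\]

\textbf{Step 1: The equation.} We claim that
\begin{equation}\label{eqg}
h_k(t,\xi)=-i\sum_v\sigma_v\sum_{a-b+c=n_v}\kappa(a,b,c)\,e^{-i\sigma_vt\,\Omega(a,b,c)}g_{k+1}(t,\xi^{v;a,b,c}),
\end{equation}
and that, for some $R$ which depends only on $\Gamma$ and $T$,
\begin{equation}\label{hbound}
\int_0^1\|h_k(s)\|_*\,ds\leq R^{k+1}\qquad\text{for all }k.
\end{equation}
In setting (A), \eqref{eqg} is \eqref{GP}, with the sum understood as in Definition \ref{solution}, and \eqref{hbound} follows from \eqref{classA}.

In setting (B), Young's inequality gives, for $\mu=\ang n^{-2\alpha}$,
\[
\sup_p\sum_{a-b+c=p}\mu(a)\mu(b)\mu(c)\leq\|\mu\|_{\ell^{3/2}}^3<\infty.
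\]
By the Cauchy-Schwarz inequality, the sums in \eqref{Bhat} converge absolutely. Moreover, the contribution of the slot $v$ to \eqref{eqg} has norm $\|\cdot\|_{(v)}$ at most $C\|\gamma^{(k+1)}\|_{H^\alpha_{k+1}}$. So \eqref{hbound} follows from \eqref{eqg} and \eqref{classE}. To obtain \eqref{eqg}, we insert $1=\kappa+\mathbf 1_{b=c}+\mathbf 1_{a=b}$ into \eqref{Bhat}. The terms with $b=c$ are the same for $v=x_j$ and $v=x_j'$, so they cancel. In the terms with $a=b$, the particles $j$ and $k+1$ carry the frequencies $(b;n_j')$ and $(n_j;b)$ if $v=x_j$, and carry $(n_j;b)$ and $(b;n_j')$ if $v=x_j'$. These terms cancel by permutation symmetry.

\textbf{Step 2: One Duhamel iteration.} By \eqref{hbound}, $g_k(t)=\int_0^th_k(s)\,ds$. We claim that, for every bounded measurable $\phi$,
\begin{multline}\label{onestep}
\int_0^t\phi(r)h_k(r,\xi)\,dr\\
=-i\sum_v\sigma_v\sum_{a-b+c=n_v}\kappa(a,b,c)\int_0^t\Big(\int_s^t\phi(r)e^{-i\sigma_vr\,\Omega(a,b,c)}\,dr\Big)h_{k+1}(s,\xi^{v;a,b,c})\,ds.
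\end{multline}
By Proposition \ref{forest} with $q=1$, the right-hand side converges absolutely and is bounded by a constant times $\|\phi\|_{L^2}$. If $\phi\in C_c^\infty(0,t)$, we test \eqref{eqg} against $\phi$, substitute $g_{k+1}(r)=\int_0^rh_{k+1}$, and remove the cutoff $\Pi_N$ by dominated convergence. This gives \eqref{onestep}. Both sides are continuous under bounded almost everywhere convergence of $\phi$, so the general case follows.

\textbf{Step 3: The expansion.} For a forest $\F$ with $q$ branching nodes, let $D_\F(s,t)$ be the set of $(t_w)_w\in(s,t)^q$ such that $t_{w'}<t_w$ whenever $w'$ is a descendant of $w$. Let $c_\F=\prod_w(-i\sigma_w)$. We claim that, for every $q\geq0$,
\begin{equation}\label{expansion}
g_k(t,\xi)=\sum_\F c_\F\int_0^t\sum_{d\text{ over }\xi}\kappa(d)\,\widehat{\mathbf 1_{D_\F(s,t)}}(\vec\Omega(d))\,h_{k+q}(s,\zeta(d))\,ds.
\end{equation}

We first prove a variant. The sum now runs over forests together with an ordering $w_1,\dots,w_q$ of the branching nodes in which each node precedes its descendants. The new particles are listed in this order, and $D_\F(s,t)$ is replaced by the simplex $\{s<t_{w_q}<\dots<t_{w_1}<t\}$. For $q=0$ the variant reads $g_k(t)=\int_0^th_k$. To pass from $q$ to $q+1$, apply \eqref{onestep} at level $k+q$ to each decoration. The choice of the slot $v$ is the choice of the leaf that becomes $w_{q+1}$, and the inner integral in \eqref{onestep} produces the new simplex. All the series converge absolutely by Proposition \ref{forest} and \eqref{hbound}, so they may be rearranged.

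Since $h_{k+q}$ is invariant under permutations of the particles, $h_{k+q}(s,\zeta(d))$ does not depend on the ordering. For fixed $\F$, the simplices partition $D_\F(s,t)$ up to a null set. This proves \eqref{expansion}.

\textbf{Step 4: Conclusion.} The set $D_\F(s,t)$ has measure at most $t^q$. By \eqref{expansion}, Proposition \ref{forest} and \eqref{hbound},
\[
|g_k(t,\xi)|\leq2^{2k+3q}\,C_1^{k+q}\,t^{q/2}R^{k+q+1}.
\]
If $t\leq\rho:=\min\{1,(16C_1R)^{-2}\}$, the right-hand side tends to $0$ as $q\to\infty$.
\end{proof}

\section{Failure of unconditional uniqueness when $\alpha=1$}\label{secE}
In this section $\Lambda$ is a rectangular torus or $\R^3$, and we write $B=\sum_jB_{j,k+1}$. The adjoint satisfies
\begin{equation}\label{adj}
\mathcal L_k\gamma^*=-(\mathcal L_k\gamma)^*,\qquad B\gamma^*=-(B\gamma)^*.
\end{equation}
Hence, if $\Gamma$ is a smooth solution of \eqref{GP} which is not self-adjoint, $\Gamma^*$ is one as well.

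Let $G_k\subset\Lambda^k\times\Lambda^k$ be the open set of points such that no three of the $2k$ entries coincide, and at least one entry differs from all the others.

\begin{proposition}\label{lift}
Let $g\in C_c^\infty((0,1)\times G_k)$ be bosonic and let $\eta>0$. There is a bosonic $\gamma\in C_c^\infty((0,1)\times\Lambda^{k+1}\times\Lambda^{k+1})$ such that
\[
B\gamma=g,\qquad\mathcal L_{k+1}\gamma\in C_c^\infty((0,1)\times G_{k+1}),\qquad\sup_t\|\gamma(t)\|_{H^1_{k+1}}\leq\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmE}(b)]
Choose a nonzero self-adjoint $\gamma^{(1)}\in C_c^\infty((0,1)\times G_1)$ with norm at most $\eta_1$. Given $\gamma^{(k)}$, let $\gamma^{(k+1)}$ be provided by Proposition \ref{lift} with $g=\mathcal L_k\gamma^{(k)}$ and $\eta=\eta_{k+1}$. The sequence $\Gamma$ satisfies \eqref{GP}, and $\frac12(\Gamma+\Gamma^*)$ has all the required properties.
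\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Let $\Sym$ denote the sum over all separate permutations of the unprimed and of the primed variables. By a partition of unity, $g$ is a finite sum of terms $\Sym f$, with $f\in C_c^\infty((0,1)\times G_k)$, such that one of $x_1,x_1'$ differs from all the other entries throughout the support of $f$. By linearity and \eqref{adj}, it is enough to treat one such term, with $x_1$ as the isolated entry. We write $f=f(t,x_1,Y)$.

\textbf{Step 1: A free solution with prescribed restriction.} Introduce the coordinates
\[
w=x_1+x_{k+1}-x_{k+1}',\qquad r=x_1-x_{k+1}',\qquad s=x_{k+1}-x_{k+1}'.
\]
The set $x_1=x_{k+1}=x_{k+1}'$ is given by $r=s=0$. Let $\Delta_+$ be the Laplacian in $(w,x_2,\dots,x_k)$, and let $\Delta_-=\Delta_{\vec x_k'}$. Then
\[
\mathcal L_{k+1}=i\partial_t+\Delta_+-\Delta_--2\nabla_r\cdot\nabla_s.
\]
For $(r,s)$ near $0$ in $\R^6$, define
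\[
\Psi(t,w,r,s,Y)=e^{ir_3}\cos\Big(\frac{r_1+s_1}{\sqrt2}\sqrt{-\Delta_+}\Big)\cos\Big(\frac{r_2-s_2}{\sqrt2}\sqrt{-\Delta_-}\Big)f\Big(t+\frac{s_3}2,w,Y\Big).
\]
This function is smooth, equals $f$ when $r=s=0$, and satisfies
\[
2\partial_{r_1}\partial_{s_1}\Psi=\Delta_+\Psi,\qquad2\partial_{r_2}\partial_{s_2}\Psi=-\Delta_-\Psi,\qquad2\partial_{r_3}\partial_{s_3}\Psi=i\partial_t\Psi.
\]
So $\mathcal L_{k+1}\Psi=0$. By finite speed of propagation for the wave equation, the support of $\Psi$ in $(t,w,Y)$ lies within distance $O(|r|+|s|)$ of the support of $f$.

\textbf{Step 2: The cutoff.} Let $\chi_0\in C_c^\infty(\R^6)$ be supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For large $m$, put
\[
\chi(z)=\frac1m\sum_{l=m+1}^{2m}\chi_0(2^lz),\qquad\psi=\chi(r,s)\Psi.
\]
Then $\chi=1$ near $0$. The gradients of the summands are supported in essentially disjoint annuli, and the $\dot H^3(\R^6)$ norm is dilation invariant. Hence $\|\chi\|_{H^3(\R^6)}\lesssim m^{-1/2}$. The $H^1_{k+1}$ norm involves at most one derivative in each of the $2k+2$ variables, and $\chi$ depends on only three of them. Therefore
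\[
\sup_t\|\psi(t)\|_{H^1_{k+1}}\lesssim_f\|\chi\|_{H^3(\R^6)}\lesssim m^{-1/2}.
\]

\textbf{Step 3: Verification.} For large $m$, the function $\psi$ is compactly supported in $0<t<1$. On its support, no three entries of $Y$ coincide, and each of $x_1,x_{k+1},x_{k+1}'$ differs from every entry of $Y$. So the only possible triple coincidence is $r=s=0$. Near that set, $\mathcal L_{k+1}\psi=\mathcal L_{k+1}\Psi=0$. Away from it, one of $x_1,x_{k+1},x_{k+1}'$ differs from the other two, and hence from all the other entries. Thus $\mathcal L_{k+1}\psi$ is supported in $(0,1)\times G_{k+1}$.

In $B^\pm_{j,k+1}\Sym\psi$, a permutation contributes only if it places the three equal arguments in the positions $x_1,x_{k+1},x_{k+1}'$. For $B^-_{j,k+1}$ this is impossible, since two of the equal arguments are primed. For $B^+_{j,k+1}$ there are two ways to place them, and the other arguments are permuted freely. Summing over $j$ gives $B\Sym\psi=2\Sym f$. We take $\gamma=\frac12\Sym\psi$ with $m$ large.
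\end{proof}

\section{Failure of conditional uniqueness when $\alpha<1$}\label{secA}
In this section $\Lambda=\T^3$, and we prove Theorem \ref{thmA}(b). Fix a large absolute constant $j_0$, and for $j\geq0$ let
\[
\eps_j=2^{-(j+j_0)^2},\qquad N_j=\eps_j^{-16}.
\]

\subsection{The choice of frequencies}
Let $b_0=0$ and $c_0=(1,0,0)$. For $j\geq1$ we will choose $(m_j,n_j)$ from
\[
\mathcal R_j=\{(m,n)\in\Z^3\times\Z^3:\ m\cdot n=0,\ N_j\leq|m|,|n|\leq10N_j\},
\]
and set
\[
a_j=c_{j-1}+m_j,\qquad b_j=c_{j-1}+m_j+n_j,\qquad c_j=c_{j-1}+n_j.
\]
These three vectors have lengths $\sim N_j$, and
\begin{equation}\label{res}
a_j-b_j+c_j=c_{j-1},\qquad|a_j|^2-|b_j|^2+|c_j|^2=|c_{j-1}|^2.
\end{equation}

Consider the set of \emph{labels} $\I=\{\mathsf b_0\}\cup\{\mathsf a_j,\mathsf b_j:j\geq1\}$. The label $\mathsf a_j$ has sign $+1$ and frequency $a_j$, the label $\mathsf b_j$ has sign $-1$ and frequency $b_j$, and both have \emph{height} $j$. Let $\I_j$ be the set of labels of height at most $j$. We call $\Tail_j=\I\setminus\I_j$ a \emph{tail}.

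All subsets of $\I$ below are finite or cofinite. For finite $S$, let $(\sigma_S,p_S,\omega_S)$ be the sum of $\sigma\,(1,y,|y|^2)$ over the labels in $S$, where $\sigma$ is the sign and $y$ is the frequency of the label. We extend this additively to cofinite sets by declaring that $(\sigma_\I,p_\I,\omega_\I)=(0,c_0,1)$. By \eqref{res}, the triple of $\Tail_j$ is $(1,c_j,|c_j|^2)$.

For $S\neq\emptyset,\I$, let $\hgt(S)$ be the largest height of a label in $S$ if $S$ is finite, and of a label in $S^c=\I\setminus S$ if $S$ is cofinite. The sets of height $0$ are $\{\mathsf b_0\}$ and $\Tail_0$. A set $S$ of height $j\geq1$ contains one or two of $\{\mathsf a_j\},\{\mathsf b_j\},\Tail_j$ and is disjoint from the rest. So it is obtained by adding or removing one of these three sets from a set $S'$, which is either a subset of $\I_{j-1}$ or the union of such a subset with $\Tail_{j-1}$. Thus
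\begin{equation}\label{addone}
(\sigma_S,p_S,\omega_S)=(\sigma_{S'},p_{S'},\omega_{S'})\pm(1,y,|y|^2),\qquad y\in\{a_j,b_j,c_j\}.
\end{equation}
The triple of $S'$ is determined before step $j$, and $|p_{S'}|\lesssim N_{j-1}$. It follows that
\begin{equation}\label{size}
|p_S|\sim N_{\hgt(S)}\qquad\text{if }\hgt(S)\geq1.
\end{equation}
In particular, $p_S\neq0$ for every nonempty $S$ with $\sigma_S=0$.

A \emph{block} is a set $S$ with $\sigma_S=\pm1$. We put $\Omega_S=\omega_S-\sigma_S|p_S|^2$. Singletons and tails are blocks with $\Omega_S=0$. We call all other blocks \emph{nontrivial}.

\begin{lemma}\label{generic}
The pairs $(m_j,n_j)\in\mathcal R_j$ can be chosen successively at random so that:
\begin{enumerate}
\item[(i)] $|\Omega_S|\geq N_{\hgt(S)}^{1/2}=\eps_{\hgt(S)}^{-8}$ for every nontrivial block $S$.
\item[(ii)] Conditionally on the earlier choices, each value of $(m_j,n_j)$ has probability at most $2N_j^{-4}$, and each value of $m_j$, of $n_j$, or of $m_j+n_j$ has probability at most $N_j^{-2}$.
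\end{enumerate}
\end{lemma}

\begin{proof}
Fix the earlier choices and write $N=N_j$. Let $m=(m^1,m^2,m^3)$ with $m^3\neq0$. The solutions of $m\cdot n=0$ correspond to the solutions of
\[
m^1n^1+m^2n^2\equiv0\pmod{m^3},
\]
and every half-open square of side $|m^3|$ contains exactly $|m^3|\gcd(m)$ of the latter. Taking $m\in[N,2N)^3$ and $(n^1,n^2)\in[m^3,2m^3)^2$, we find that $\#\mathcal R_j\geq N^4$.

The same count, with the largest coordinate in the role of $m^3$, shows that each value of $m$ occurs in $O(N\gcd(m))$ pairs of $\mathcal R_j$. The same holds for $n$. We discard the pairs in which $\gcd(m)$ or $\gcd(n)$ exceeds $N^{1/8}$. Their number is
\[
\lesssim\sum_{g>N^{1/8}}(N/g)^3Ng\lesssim N^{31/8}.
\]
If $m+n=s$ is given, then $|2m-s|^2=|s|^2$. By the divisor bound for sums of two squares, this has $O(N^{9/8})$ solutions. So among the remaining pairs, each value of $m$, $n$ or $m+n$ occurs $O(N^{9/8})$ times. The same is then true of each value of $a_j$, $b_j$ or $c_j$.

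Let $S$ be a nontrivial block of height $j$. Then $S'\neq\emptyset$ in \eqref{addone}, and
\[
\Omega_S=\omega_{S'}\pm|y|^2-\sigma_S|p_{S'}\pm y|^2.
\]
This is an integer-valued polynomial in $y$. If the sign $\pm$ differs from $\sigma_S$, it has degree two. Otherwise $\sigma_{S'}=0$, so $p_{S'}\neq0$ and it has degree one. In both cases it takes each value at $O(N^2)$ lattice points $y$ with $|y|\lesssim N$. Hence $|\Omega_S|<N^{1/2}$ for $O(N^{5/2})$ values of $y$, that is, for $O(N^{29/8})$ of the remaining pairs. We discard these for each of the $O(4^j)$ nontrivial blocks of height $j$.

If $j_0$ is large, at least $N^4/2$ pairs survive. We choose $(m_j,n_j)$ uniformly among them.
\end{proof}

\subsection{The amplitudes}
Fix an outcome of the random choices. All the bounds below are uniform in the outcome. A \emph{splitting} of a block $S$ is an ordered partition $(S_1,S_2,S_3)$ of $S$ into blocks of signs $\sigma_S,-\sigma_S,\sigma_S$. If $S$ is cofinite, exactly one of the three parts is cofinite. For a finite set $Z$ of labels, let $\eps(Z)$ be the product of the numbers $\eps_j$ over the labels in $Z$, where $j$ is the height of the label.

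We set $u_S=1$ for singletons. For the other finite blocks we define $u_S$ recursively by
\begin{equation}\label{finite}
\Omega_Su_S=\sigma_S\sum_{\text{splittings}}u_{S_1}u_{S_2}u_{S_3}.
\end{equation}
For singletons, both sides of \eqref{finite} vanish. We claim that
\begin{equation}\label{finbound}
|u_S|\leq\eps_{\hgt(S)}^4\,\eps(S)\qquad\text{for nontrivial finite blocks }S.
\end{equation}
Let $J=\hgt(S)$. By induction, each part of a splitting satisfies $|u_{S_i}|\leq\eps_J^{-1}\eps(S_i)$, whether or not it is a singleton. There are at most $3^{2J+1}\leq\eps_J^{-1}$ splittings, and $|\Omega_S|^{-1}\leq\eps_J^8$. This gives \eqref{finbound}.

For a cofinite block, put $\theta(S)=\eps(S\cap\I_{\hgt(S)})$. This equals $1$ for tails.

\begin{lemma}\label{cofinite}
There are holomorphic functions $u_S(\lambda)$ on $\operatorname{Im}\lambda\geq1$, indexed by the cofinite blocks and measurable in the random choices, such that
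\begin{equation}\label{cofeq}
(\lambda+\Omega_S)u_S=\sigma_S\sum_{\text{splittings}}u_{S_1}u_{S_2}u_{S_3}.
\end{equation}
The series converges absolutely, $\operatorname{Re}u_{\Tail_0}(i)\geq1/2$, and
\begin{equation}\label{cofbound}
|u_S(\lambda)|\leq|\lambda|^{\hgt(S)}\exp\big(C\log^3(2|\lambda|)\big)\,\theta(S).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(S)=(\#S^c-1)/2$, so that $0\leq\ell(S)\leq\hgt(S)$ and $\ell(\Tail_j)=j$. Let $\varrho(S)=1$ if $S$ is a tail, and $\varrho(S)=\eps_{\hgt(S)}^4\theta(S)$ otherwise. We look for
\[
u_S=(\lambda/2)^{\ell(S)}\varrho(S)\,z_S.
\]
Then \eqref{cofeq} becomes $z_S=\sum_{S_*}M(S,S_*)z_{S_*}$, where
\[
M(S,S_*)=\sigma_S\frac{(\lambda/2)^{\ell(S_*)-\ell(S)}\varrho(S_*)}{(\lambda+\Omega_S)\varrho(S)}\sum u_{S'}u_{S''}.
\]
The last sum runs over the splittings of $S$ with cofinite part $S_*$, and $S',S''$ denote the finite parts. We call $(S,S_*)$ a \emph{step} if there is such a splitting. Note that $\ell(S_*)>\ell(S)$ for every step. The step $(\Tail_{j-1},\Tail_j)$ has two splittings, so $M(\Tail_{j-1},\Tail_j)=1$. We call all other steps \emph{exceptional}.

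\textbf{Step 1: Exceptional steps are small.} Let $J=\hgt(S_*)$. We claim that each splitting in an exceptional step contributes at most $|\lambda|^{J+1}\eps_J^2$ to $|M|$. We have $S',S''\subset\I_J$ and $\hgt(S)\leq J$, so
\[
\theta(S_*)\eps(S')\eps(S'')=\eps(S\cap\I_J)\leq\theta(S).
\]
Also, $|\lambda+\Omega|\geq|\Omega|/|\lambda|$ for real $\Omega$, since $\operatorname{Im}\lambda\geq1$. Therefore
\begin{equation}\label{three}
\varrho(S_*)\leq\theta(S_*),\qquad\frac1{|\lambda+\Omega_S|\varrho(S)}\leq\frac{|\lambda|}{\theta(S)},\qquad|u_{S'}u_{S''}|\leq\eps_J^{-2}\eps(S')\eps(S'').
\end{equation}
Together these give the bound $|\lambda|^{J+1}\eps_J^{-2}$. We show that one of the inequalities in \eqref{three} always improves by a factor $\eps_J^4$.

\emph{Case 1: $S_*$ is not a tail.} The first inequality improves, by the definition of $\varrho$.

\emph{Case 2: $S_*=\Tail_J$ and $\hgt(S)=J$.} Then $S$ is nontrivial, and the second inequality improves by Lemma \ref{generic}(i).

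\emph{Case 3: $S_*=\Tail_J$ and $\hgt(S)<J$.} Then $S'\cup S''$ contains $\mathsf a_J$ and $\mathsf b_J$. It contains a further label, because the step is exceptional. So one of $S',S''$ is nontrivial of height $J$, and the third inequality improves by \eqref{finbound}.

This proves the claim.

\textbf{Step 2: Summation.} For given $J$, the block $S$ and its splitting are determined by the partition of $\I_J$ into $S^c,S',S'',S_*\cap\I_J$, together with the position of $S_*$. So there are at most $3\cdot4^{2J+1}\leq\eps_J^{-1}$ possibilities. Moreover, $J\geq\ell(S_*)>\ell(S)$. Hence the sum of $|M(S,S_*)|$ over all exceptional steps with $\ell(S)=\ell$ is at most
\[
w_\ell(\lambda):=\sum_{J>\ell}|\lambda|^{J+1}\eps_J.
\]
Let $\Phi(\lambda)=\prod_{\ell\geq0}(1+w_\ell(\lambda))$ and $L=\log_2(2|\lambda|)$. Since $|\lambda|^{J+1}\eps_J\leq2^{L(J+1)-J^2}$, we have $w_\ell\leq2^{CL^2}$ for all $\ell$, and $w_\ell\leq2^{-\ell}$ for $\ell\geq3L$. Thus $\Phi(\lambda)\leq2^{CL^3}$. Also, $\Phi(i)\leq3/2$ if $j_0$ is large.

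We define
\[
z_S=\sum\ \prod_{r\geq0}M(S^r,S^{r+1}),
\]
where the sum runs over the infinite chains of steps $S=S^0,S^1,S^2,\dots$ in which only finitely many steps are exceptional. Such a chain is determined by $S$ and its set of exceptional steps, and these start at distinct values of $\ell$. So the series converges absolutely, with $|z_S|\leq\Phi$. The convergence is uniform in the random choices and locally uniform in $\lambda$, which gives measurability and holomorphy. Separating the first step of each chain yields $z_S=\sum M(S,S_*)z_{S_*}$. Finally, the chain $\Tail_0,\Tail_1,\dots$ contributes $1$ to $z_{\Tail_0}=u_{\Tail_0}$, so $|u_{\Tail_0}(i)-1|\leq\Phi(i)-1\leq1/2$.
\end{proof}

\subsection{The proof of Theorem \ref{thmA}(b)}
Let $F(\lambda)=\exp(-(-i\lambda)^{1/2})$, with the principal branch. Then $|F(\lambda)|\leq\exp(-|\lambda/2|^{1/2})$ in the upper half-plane. We put $U_S(t)=u_S$ for finite blocks, and
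\[
U_S(t)=\int_{\operatorname{Im}\lambda=1}e^{-i\lambda t}F(\lambda)u_S(\lambda)\,d\lambda
\]
for cofinite blocks. In the second case, closing the contour upwards shows that $U_S(t)=0$ for $t\leq0$. Moreover, with $J=\hgt(S)$, \eqref{cofbound} gives
\begin{equation}\label{Ubound}
|\partial_t^rU_S(t)|\lesssim_re^t\,C^J(2J)!\,\theta(S)\lesssim e^tN_J\,\theta(S).
\end{equation}
By \eqref{finite}, \eqref{cofeq} and the additivity of $p_S$ and $\omega_S$, the plane waves $\phi_S(t,x)=U_S(t)e^{i(p_S\cdot x-\omega_St)}$ satisfy
\begin{equation}\label{NLSblocks}
(i\partial_t+\sigma_S\Delta)\phi_S=\sigma_S\sum_{\text{splittings}}\phi_{S_1}\phi_{S_2}\phi_{S_3}.
\end{equation}
The interchange of sum and integral here is justified by the bounds in the proof of Lemma \ref{cofinite}. We now define
\begin{equation}\label{defgamma}
\gamma^{(k)}(t,\vec x_k;\vec x_k')=\mathbb E\sum_\pi\prod_{j=1}^k\phi_{S_j}(t,x_j)\,\phi_{S_j'}(t,x_j'),
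\end{equation}
where $\pi=(S_1,\dots,S_k;S_1',\dots,S_k')$ runs over the ordered partitions of $\I$ into $k$ positive and $k$ negative blocks. These kernels are bosonic.

\textbf{Step 1: The equation.} Exactly one block of $\pi$ is cofinite, so every term vanishes for $t\leq0$. Let $J=J(\pi)$ be the height of that block. The other blocks lie in $\I_J$. Hence $J\geq k-1$, and there are at most $(2J+2)^{2J+2}$ partitions with a given $J$.

Let $Z_\pi$ be the set of labels which form singleton blocks, and let $A_\pi(t)=\prod_{S\in\pi}U_S(t)$. The term of $\pi$ in \eqref{defgamma} is $e^{-it}A_\pi(t)e_\pi$, where $e_\pi$ is the product of the exponentials $e^{ip_S\cdot x}$ in the respective variables. By \eqref{finbound} and \eqref{Ubound},
\begin{equation}\label{Abound}
|\partial_t^rA_\pi(t)|\lesssim_re^tN_J\,\eps(\I_J\setminus Z_\pi).
\end{equation}
Now $\#Z_\pi\leq2k$ and $\eps(\I_J)\leq2^{-2J^3/3}$, while $|p_S|\lesssim N_J$ and $N_J\lesssim2^{CJ^2}$. So, for fixed $k$, the series \eqref{defgamma} converges absolutely with all its derivatives, uniformly in the random choices and locally uniformly in $t$. In particular, $\gamma^{(k)}$ is smooth.

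We apply $\mathcal L_k$ term by term and use \eqref{NLSblocks}. A partition of level $k$, together with a splitting of $S_j$, is the same thing as a partition of level $k+1$: the three parts become the blocks in the positions $x_j,x_{k+1}',x_{k+1}$. The terms which come from splitting $S_j$ therefore sum to $B^+_{j,k+1}\gamma^{(k+1)}$. Likewise, those which come from splitting $S_j'$ sum to $-B^-_{j,k+1}\gamma^{(k+1)}$. This proves \eqref{GP}.

\textbf{Step 2: The gain from averaging.} By monotonicity we may assume that $15/16\leq\alpha<1$. Let $\delta=16(1-\alpha)\in(0,1]$, so that $N_j^{\alpha-1}=\eps_j^\delta$. We claim that, if $J(\pi)\leq J$ and $A$ is a bounded random variable, then
\begin{equation}\label{average}
\|\mathbb E[Ae_\pi]\|_{H^\alpha_k}\leq C^{J+1}N_J\,\eps(Z_\pi)^\delta\sup|A|.
\end{equation}

For $1\leq j\leq J$, let $d_j\in\{0,1,2\}$ be the number of finite blocks of $\pi$ of height $j$. By \eqref{size},
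\[
\prod_{S\in\pi}\ang{p_S}^\alpha\leq C^{J+1}N_J\prod_{j=1}^JN_j^{\alpha d_j}.
\]
The vectors $p_S$ of the finite blocks of height $j$ depend only on the choices up to step $j$. Suppose that they are prescribed, and that the earlier choices are given. If $d_j=2$, this determines $a_j$ and $b_j$, and hence $(m_j,n_j)$. If $d_j=1$, it determines one of $a_j$, $b_j$, $a_j-b_j$, and hence one of $m_j$, $m_j+n_j$, $n_j$. By Lemma \ref{generic}(ii) and successive conditioning, each value of $(p_S)_{S\in\pi}$ has probability at most $P:=2^J\prod_jN_j^{-2d_j}$.

The sum of the squares of these probabilities is at most $P$. So Plancherel's theorem bounds the left-hand side of \eqref{average} by
\[
C^{J+1}N_J\prod_{j=1}^JN_j^{(\alpha-1)d_j}\sup|A|=C^{J+1}N_J\prod_{j=1}^J\eps_j^{\delta d_j}\sup|A|.
\]
At most $d_j$ labels of height $j$ lie in $Z_\pi$, and the label $\mathsf b_0$ affects only the constant. This proves \eqref{average}.

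\textbf{Step 3: The bound \eqref{tiny}.} By \eqref{Abound} and \eqref{average}, the term of $\pi$ in $\gamma^{(k)}$ has $H^\alpha_k$ norm at most $e^tC^{J+1}N_J^2\,\eps(\I_J)^\delta$, where $J=J(\pi)$.

Next, let $\pi$ be a partition of level $k+1$, with $J=J(\pi)$. Then $B^\pm_{j,k+1}e_\pi=e_{\bar\pi}$, where $\bar\pi$ is obtained by merging three blocks. We have $J(\bar\pi)\leq J$, and $Z_{\bar\pi}$ is obtained from $Z_\pi$ by removing at most three labels. So \eqref{average}, applied to $\bar\pi$ with $A=A_\pi(t)$, gives the same bound up to a factor $\eps_J^{-3}\leq N_J$. The left-hand side of \eqref{tiny} is therefore at most
\[
e^t\sum_{J\geq k-1}(2J+2)^{2J+2}C^{J+1}N_J^3\,2^{-2\delta J^3/3}\leq C_\alpha e^te^{-c_\alpha k^3}.
\]

\textbf{Step 4: The solution is nonzero.} By \eqref{size}, the only negative block with $p_S=0$ is $\{\mathsf b_0\}$. Hence only $\pi=(\Tail_0;\{\mathsf b_0\})$ contributes to the coefficient
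\[
\widehat\gamma^{(1)}(t,c_0;0)=e^{-it}\int_{\operatorname{Im}\lambda=1}e^{-i\lambda t}F(\lambda)\,\mathbb E\,u_{\Tail_0}(\lambda)\,d\lambda.
\]
The function $F\cdot\mathbb E\,u_{\Tail_0}$ is continuous and integrable on this line, and is nonzero at $\lambda=i$ by Lemma \ref{cofinite}. By uniqueness for the Fourier transform, the coefficient does not vanish identically in $t$.

The Fourier support of $\gamma^{(1)}$ lies in $\{n-n'=c_0\}$, and that of its adjoint lies in $\{n-n'=-c_0\}$. So $\Gamma+\Gamma^*$ is nonzero. It consists of smooth density matrices, solves \eqref{GP} by \eqref{adj}, vanishes for $t\leq0$, and satisfies \eqref{tiny}. \qed

\end{document}
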